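# Duality and Self-Duality (Exchange of Transmission and Reflection) Beyond Quasi-Exactly Solvable Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality between bands and gaps of the Lamé potential is extended to a class of Schrödinger operators that depends on an arbitrary function. For any transmission probability that tends exponentially to 0 at low energy and to 1 at high energy, we construct a meromorphic potential $V$ which realizes it. The rotated potential $-V(iy)$ then transmits at energy $-E$ exactly what $V$ reflects at energy $E$. The class contains the Lamé potentials, a potential for every finite-gap spectrum, almost periodic potentials with infinitely many gaps, and the inverted oscillator. Conversely, every dual pair is given by the same formula, and the dual pairs are the equality cases of a sharp inequality for barrier heights.

## 1. Introduction

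A spectral duality pairs two Hamiltonians so that the low energies of one describe the high energies of the other. For certain quasi-exactly solvable (QES) potentials the algebraic levels are symmetric under $E\to-E$ [1]. Dunne and Shifman [2] found that, for the Lamé potential with integer index $J$, this energy reflection symmetry is the fixed point of a duality $\nu\to1-\nu$ which turns bands into gaps. They obtained it by rotating the coordinate through a right angle, and they asked for a viewpoint that would reach other finite-gap potentials. Khare and Sukhatme [3] found related formulas for the generalized associated Lamé potentials. Kreshchuk and Gulden [4] traced the Lamé and sextic dualities to a relation between classical actions. These works treat explicit families with finitely many parameters. In this paper we show that the band–gap duality needs neither periodicity nor an algebraic sector, and we find the general form of the potentials that possess it.

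The rotation alone does not give a duality. The equations for $V(x)$ and $-V(iy)$ are locally equivalent, but their spectra are decided at two different infinities. The statement that generalizes is an exchange of transmission and reflection. A periodic potential transmits with probability 1 in a band and 0 in a gap, and we shall allow all intermediate values. Kemble's formula for the parabolic barrier [5] then becomes an instance of the same duality as the Lamé spectrum.

Our tools are the inverse theory of Gelfand, Levitan and Marchenko [6, 7], its determinant form [8], and the phase function and trace formula of Gesztesy, Holden, Simon and Zhao [9]. Bounded potentials that are reflectionless at high energy were parametrized by Marchenko (see [10]) and are known to be meromorphic [11]. What is new, to our knowledge, is the spectral meaning of their restriction to the imaginary axis, its extension to unbounded potentials, and the classification of dual pairs.

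Section 2 defines the duality and states the results. Section 3 constructs the dual potentials. Examples are given in Sect. 4, and the self-dual case is treated in Sect. 5. In Sect. 6 we prove the converse, together with the inequality for barrier heights. Section 7 lists what remains open.

## 2. Duality and self-duality for general potentials

Consider $H=-d^2/dx^2+V(x)$ on the line. We call $V$ *admissible* if it is real, continuous, and in the limit point case at $\pm\infty$. The last condition holds whenever $V\ge-C(1+x^2)$.

For $\operatorname{Im}z>0$, let $\psi_\pm$ be the solutions of $H\psi=z\psi$ that are square integrable at $\pm\infty$, and put $m_\pm(x,z)=\pm\psi_\pm'/\psi_\pm$. These are Herglotz functions of $z$: they map the upper half-plane holomorphically into itself. They have finite nonzero boundary values at almost every real $E$, and all statements about functions of $E$ are meant almost everywhere. The transmission probability is [12]

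$$
T_V(E)=\frac{4\,\operatorname{Im}m_+\,\operatorname{Im}m_-}{|m_++m_-|^2}\bigg|_{z=E+i0}. \tag{1}
$$

It is independent of $x$, by the constancy of Wronskians. For a short-range potential it is the usual quantity, and for a periodic potential it is the indicator function of the bands.

We call two admissible potentials $V,W$ a *dual pair* if, near the origin, $V$ is analytic and

$$
W(y)=-V(iy), \tag{2}
$$

and if

$$
T_V(E)+T_W(-E)=1. \tag{3}
$$

For periodic potentials, (3) is the interchange of bands and gaps found in [2].

Let $\chi$ be the indicator function of $E>0$. A *profile* is a measurable function $t:\mathbb R\to[0,1]$ such that

$$
\int|t-\chi|\,e^{c\sqrt{|E|}}\,dE<\infty\qquad\text{for every }c>0. \tag{4}
$$

The dual profile is $\tilde t(E)=1-t(-E)$.

**Theorem 1 (existence).** *To each profile $t$ there corresponds a function $V_t(w)$, given by (14), (15) and (20) below. It is even and meromorphic in the plane, it is real and free of poles on both coordinate axes, and*

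$$
V_{\tilde t}(w)=-V_t(iw). \tag{5}
$$

*(a) If $V_t$ is admissible, its transmission probability is $t$. Its spectrum is purely absolutely continuous and equals the support of $t(E)\,dE$.*

*(b) If $\int|t-\chi|e^{\epsilon|E|}dE<\infty$ for some $\epsilon>0$, then $V_t$ and $V_{\tilde t}$ are admissible, and so form a dual pair.*

*(c) If $t=0$ for $E<a$ and $t=1$ for $E>b$, then $2a-b\le V_t\le b$ on the real axis.*

The next result recognizes the duality directly from the potential.

**Theorem 2 (criterion).** *Let $V$ be bounded, continuous and even, with $T_V=1$ above some energy. Then $V$ is meromorphic. If it has no pole on the imaginary axis, then $V=V_t$ with $t=T_V$, and $-V(iy)$ is a bounded potential dual to $V$.*

The converse assumes neither analyticity nor symmetry.

**Theorem 3 (converse).** *Let $V,W$ be admissible, with $T_V(E)+T_W(-E)\ge1$. Then*

$$
V(x)+W(y)\le0\qquad\text{for all real }x,y .
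$$

*If equality holds at $(x_0,y_0)$, then $t=T_V$ is a profile, $T_W=\tilde t$, and*

$$
V(x_0+x)=V_t(x),\qquad W(y_0+y)=V_{\tilde t}(y).
$$

A dual pair has $V(0)+W(0)=0$, so it is of the form $(V_t,V_{\tilde t})$. A bounded potential transmits nothing below its infimum. The theorems therefore give a complete classification in the bounded case: *bounded dual pairs are in one-to-one correspondence with the measurable functions $t:\mathbb R\to[0,1]$ that equal $\chi$ outside a bounded interval.*

The mechanism is as follows. For $V_t$, the Green function at the origin takes its values in the first quadrant, which is half of the region allowed in general. Reflection in the diagonal of that quadrant, combined with $E\to-E$, gives another Green function. We shall show that it belongs to the rotated potential.

## 3. Construction of dual potentials – generalities

### 3.1 The phase of the Green function

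Twice the diagonal Green function, and its phase [9], are

$$
G(x,z)=\frac{-2}{m_++m_-},\qquad \xi(x,E)=\frac1\pi\arg G(x,E+i0)\in[0,1]. \tag{6}
$$

From (1) and (6),

$$
\sin^2\pi\xi-T_V=\frac{(\operatorname{Im}m_+-\operatorname{Im}m_-)^2}{|m_++m_-|^2}\ge0. \tag{7}
$$

Put $\kappa=\sqrt{-z}$ with $\operatorname{Re}\kappa>0$. By [13, Theorem 1.1], for $z=is$ and $s\to+\infty$,

$$
m_\pm(x,z)=-\kappa-\frac{V(x)}{2\kappa}+o(\kappa^{-1}). \tag{8}
$$

The bounded harmonic function $\arg G$ is the Poisson integral of $\pi\xi$, so

$$
\int\frac{s\,\xi(x,E)}{E^2+s^2}\,dE=\arg G(x,is)=\frac\pi4-\frac{V(x)}{2s}+o(s^{-1}). \tag{9}
$$

If $\eta=\xi(x,\cdot)-\chi/2$ is integrable, then

$$
G(x,z)=G_\eta(z)\equiv\frac1\kappa\exp\int\frac{\eta(E)\,dE}{E-z},\qquad V(x)=-2\int\eta\,dE. \tag{10}
$$

The first equality holds because the two sides have the same argument and their ratio tends to 1 at $i\infty$. The second is the trace formula of [9]; here it follows from (9).

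By the *measure* of a Herglotz function we mean the measure in its integral representation. We shall use one fact about it. A holomorphic function in the disc with values in a half-plane lies in the Hardy class $H^p$ for all $p<1$ [14]. Taking squares, a function with values in a quadrant lies in $H^1$. Hence *a Herglotz function with values in a quadrant has an absolutely continuous measure.*

### 3.2 The Gelfand–Levitan theorem

Let $V$ be continuous on $[0,\infty)$, and let $\varphi(x,E)$ be the solution with $\varphi(0)=1$, $\varphi'(0)=0$. A positive measure $\rho$ is a *spectral measure* of $V$ if $g\mapsto\int g\,\varphi\,dx$ is an isometry from the compactly supported $L^2$ functions into $L^2(d\rho)$. Define

$$
\Phi(x)=\int k_x(E)\,d\rho(E),\qquad k_x(E)=\frac{1-\cos x\sqrt E}{E}\ge0. \tag{11}
$$

We use the following classical results [6], [7, Ch. 2], [8].

**(i)** In the limit point case $V$ has exactly one spectral measure, namely the measure of $-1/m_+(0,z)$. In the limit circle case it has more than one.

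**(ii)** The function $\Phi$ is finite and is the same for all spectral measures of $V$. It belongs to $C^3[0,\infty)$, with $\Phi(0)=\Phi''(0)=0$ and $\Phi'(0)=1$. Put $f=\Phi''$, and let $F_x$ be the operator on $L^2(0,x)$ with kernel $\frac12[f(u+v)+f(|u-v|)]$. Then $1+F_x$ is positive definite, and

$$
V(x)=-2\frac{d^2}{dx^2}\ln\det(1+F_x). \tag{12}
$$

**(iii)** Conversely, let $\rho$ be a positive measure with a nonzero absolutely continuous part. If its $\Phi$ is finite, belongs to $C^3[0,\infty)$ and has these initial values, then $\rho$ is a spectral measure of a continuous potential.

### 3.3 An explicit determinant and its rotation

Let $\eta$ be a bounded real function with

$$
\int|\eta|\,e^{c\sqrt{|E|}}\,dE<\infty\qquad\text{for every }c>0. \tag{13}
$$

With the convolution $(p*q)(w)=w\int_0^1p(wu)\,q(w-wu)\,du$, define

$$
\beta_\eta(w)=\int\eta(E)\,\frac{\sin w\sqrt E}{\sqrt E}\,dE,\qquad f_\eta=\sum_{n\ge1}\frac{\beta_\eta^{*n}}{n!}. \tag{14}
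$$

By (13), $\beta_\eta$ is entire, and it is odd. Convolution preserves both properties. If $|\beta_\eta|\le M$ for $|w|\le r$, then $|\beta_\eta^{*n}|\le M^nr^{n-1}/(n-1)!$ there. Thus $f_\eta$ is odd and entire.

Let $A_w$ be the operator on $L^2(0,1)$ with kernel

$$
\tfrac12\,w\left[f_\eta\big(w(u+v)\big)+f_\eta\big(w|u-v|\big)\right],
$$

and set

$$
D_\eta(w)=\det(1+A_w),\qquad V_\eta(w)=-2\frac{d^2}{dw^2}\ln D_\eta(w). \tag{15}
$$

The kernel is even and entire in $w$. By Hadamard's inequality the Fredholm series converges locally uniformly, so $D_\eta$ is even and entire, with $D_\eta(0)=1$. Hence $V_\eta$ is even and meromorphic, and its poles are exactly the zeros of $D_\eta$. For $w=x>0$, the operator $A_x$ is $F_x$ with $f=f_\eta$, rescaled to the unit interval.

Now put $\tilde\eta(E)=-\eta(-E)$. Changing $E\to-E$ in (14) gives $\beta_{\tilde\eta}(w)=i\beta_\eta(iw)$. The map $p(w)\mapsto ip(iw)$ takes the convolution of two functions to the convolution of their images. Therefore

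$$
f_{\tilde\eta}(w)=if_\eta(iw),\qquad D_{\tilde\eta}(w)=D_\eta(iw),\qquad V_{\tilde\eta}(w)=-V_\eta(iw). \tag{16}
$$

If $\eta$ has compact support, $\beta_\eta$ grows at most exponentially. Summing the series then gives $|f_\eta(x)|\le Ce^{\kappa_0x}$ for $x\ge0$ and some $\kappa_0$. The Laplace transform of $\beta_\eta$ is $\int\eta\,dE/(E+\kappa^2)$, so for $\operatorname{Re}\kappa>\kappa_0$

$$
1+\hat f_\eta(\kappa)=\kappa\,G_\eta(-\kappa^2),\qquad \hat f_\eta(\kappa)\equiv\int_0^\infty e^{-\kappa x}f_\eta(x)\,dx. \tag{17}
$$

### 3.4 The spectral measure

Assume in addition that $0\le\eta+\chi/2\le1$. The argument of $G_\eta$ is the Poisson integral of $\pi(\eta+\chi/2)$, so $G_\eta$ is a Herglotz function. Let $\rho$ be its measure. Since $\eta$ is integrable, the boundary phase lies strictly between 0 and $\pi$ on a set of positive measure. Thus $\rho$ has a nonzero absolutely continuous part. We claim that its function (11) is

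$$
\Phi(x)=x+\int_0^x(x-u)f_\eta(u)\,du. \tag{18}
$$

First note that

$$
\rho([-s,s])\le2s\operatorname{Im}G_\eta(is)\le2\sqrt s\;e^{\|\eta\|_1/s}. \tag{19}
$$

Together with $G_\eta(is)\to0$, this gives $G_\eta(z)=\int d\rho/(E-z)$.

Suppose that $\eta$ is supported in $[-R,R]$. Then $G_\eta$ is real and analytic for $z<-R$, so $\rho$ is supported in $[-R,\infty)$ and $\Phi$ is continuous. For large real $\kappa$, the Laplace transform of $k_x(E)$ in $x$ is $1/[\kappa(\kappa^2+E)]$. Hence the transform of $\Phi$ is $G_\eta(-\kappa^2)/\kappa$. By (17), the right side of (18) has the same transform, which proves (18) in this case.

In general, let $\eta_n$ be $\eta$ cut off to $[-n,n]$. The corresponding functions $f_n$ and $G_n$ converge locally uniformly to $f_\eta$ and $G_\eta$. So $\rho_n\to\rho$ against continuous functions of compact support, and $\Phi_n(x)$ converges to the right side of (18). It remains to bound the tails of $\int k_x\,d\rho_n$ uniformly in $n$.

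For $E>s$ we have $k_x\le2/E$, and (19) bounds this tail by $Cs^{-1/2}$. For $E<-s$ we have $k_x\le e^{-\sqrt s}\,k_{x+1}$. This tail is therefore at most $e^{-\sqrt s}\,\Phi_n(x+1)$, and $\Phi_n(x+1)$ is bounded in $n$. We may pass to the limit, and (18) follows.

By (iii) and (ii), $\rho$ is a spectral measure of $V_\eta$, and $D_\eta(x)>0$ for real $x$. Two Herglotz functions with the same measure coincide if their difference vanishes at $i\infty$. Using (i), (8) and the evenness of $V_\eta$, we arrive at the following statement.

**Lemma.** *Let $\eta$ satisfy (13) and $0\le\eta+\chi/2\le1$. Then $V_\eta$ has no real poles. If it is admissible, its Weyl functions are $m_\pm(0,z)=-1/G_\eta(z)$. Any admissible potential with these Weyl functions equals $V_\eta$.*

### 3.5 From the profile to the potential

We now prove Theorem 1. Given a profile, put

$$
\theta=\frac1\pi\arcsin\sqrt t\in[0,\tfrac12],\qquad \eta=\theta-\frac\chi2,\qquad V_t\equiv V_\eta,\qquad G_t\equiv G_\eta. \tag{20}
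$$

We have $2|\eta|\le|t-\chi|^{1/2}\le\pi|\eta|$, so (4) and (13) are equivalent by the Schwarz inequality. The dual profile has phase $\frac12-\theta(-E)$, which corresponds to $\tilde\eta$. Thus (16) gives (5). The Lemma applies to both $\eta$ and $\tilde\eta$, so there are no poles on either axis.

**(a)** By the Lemma, $m_+=m_-$ and $\xi=\theta$ at $x=0$. Then (7) gives $T=\sin^2\pi\theta=t$.

Since $V_t$ is even, $H$ is the direct sum of the Neumann and Dirichlet operators on the half-line. Their spectral measures are those of $G_t$ and $-1/G_t$. Both functions take values in a quadrant, so both measures are absolutely continuous. Their densities are $\pi^{-1}|G_t|^{\pm1}\sqrt t$, which identifies the spectrum.

**(b)** After decreasing $\epsilon$, we have $\int|\eta|e^{\epsilon|E|}dE<\infty$. The inequality $x\sqrt{|E|}\le\epsilon|E|+x^2/4\epsilon$ gives $|\beta_\eta(x)|\le Me^{\alpha x^2}$ for some $M,\alpha$. Since $\sum x_j^2\le(\sum x_j)^2$ for $x_j\ge0$, summing (14) gives $|f_\eta(x)|\le Me^{\alpha x^2+Mx}$. Hence $\Phi(x)\le Ce^{2\alpha x^2}$.

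Let $\rho$ be any spectral measure of $V_t$. Integrating (11) against a Gaussian, with all integrands nonnegative, we obtain

$$
\int_0^\tau d\sigma\int e^{-\sigma E}\,d\rho(E)=\frac1{\sqrt{\pi\tau}}\int_0^\infty e^{-x^2/4\tau}\,\Phi(x)\,dx. \tag{21}
$$

The right side is finite for $\tau<1/(8\alpha)$, and by (ii) it does not depend on $\rho$. So the Laplace transform of $\rho$ is finite and prescribed on an interval, and this determines $\rho$. By (i), $V_t$ is in the limit point case. The same argument applies to $\tilde t$.

**(c)** By (a) and (b) the spectrum lies in $[a,\infty)$. For every $x$ we therefore have $G(x,E)>0$ and $\xi(x,E)=0$ when $E<a$. When $E>b$, (7) forces $\xi(x,E)=\frac12$. The trace formula (10) becomes $V_t(x)=b-2\int_a^b\xi(x,E)\,dE$, and the bounds follow from $0\le\xi\le1$.

### 3.6 Potentials without poles on the imaginary axis

Let $V$ be as in Theorem 2. As in (c), $\eta=\xi(0,\cdot)-\chi/2$ has compact support. Evenness and (10) give $m_\pm(0,z)=-1/G_\eta(z)$. By the Lemma $V=V_\eta$, which is meromorphic.

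Suppose that $V$ has no pole on the imaginary axis. We must show that $\xi(0,E)\le\frac12$. By (16), $D_{\tilde\eta}(y)\neq0$ for all $y\ge0$. The symmetric operators $1+A_y$ built from $f=f_{\tilde\eta}$ are therefore invertible. They are norm continuous in $y$ and equal to 1 at $y=0$, so they are all positive. In other words,

$$
\int_0^\infty|g|^2\,du+\frac12\int_0^\infty\!\!\int_0^\infty\big[f(u+v)+f(|u-v|)\big]\,g(u)\,\overline{g(v)}\,du\,dv\ge0
$$

for compactly supported $g$. By the exponential bound on $f$, the inequality extends to finite sums

$$
g(u)=\sum_jc_j\kappa_j^{-1}e^{-\kappa_ju},\qquad \operatorname{Re}\kappa_j>\kappa_0 .
$$

On the pair $e^{-\kappa u}$, $e^{-\kappa'v}$, the corresponding bilinear form equals

$$
\frac1{\kappa+\kappa'}+\frac{\hat f(\kappa)-\hat f(\kappa')}{2(\kappa'-\kappa)}+\frac{\hat f(\kappa)+\hat f(\kappa')}{2(\kappa+\kappa')}
=\kappa\kappa'\,\frac{G_{\tilde\eta}(-\kappa^2)-G_{\tilde\eta}(-\kappa'^2)}{\kappa'^2-\kappa^2},
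$$

where we used (17). Take $\operatorname{Im}\kappa_j<0$ and $z_j=-\kappa_j^2$. Then

$$
\sum_{j,k}c_j\bar c_k\,\frac{G_{\tilde\eta}(z_j)-\overline{G_{\tilde\eta}(z_k)}}{z_j-\bar z_k}\ge0 \tag{22}
$$

for all finite sets of points in an open subset of the upper half-plane.

The Pick–Nevanlinna theorem [15] states that a function satisfying (22) on a subset of the upper half-plane agrees there with a holomorphic function whose imaginary part is nonnegative in the whole half-plane. By the identity theorem, $\operatorname{Im}G_{\tilde\eta}\ge0$ throughout.

The argument of $G_{\tilde\eta}$ is the Poisson integral of $\pi[\frac12-\xi(0,-E)]$, so it lies in $[-\pi/2,\pi/2]$. We have just shown that it cannot be negative. Hence $\xi(0,E)\le\frac12$. Since $V$ is even, (7) gives $T_V=\sin^2\pi\xi(0,E)$. Thus $\eta$ is the function (20) for $t=T_V$, and $V=V_t$. Theorem 1 completes the proof of Theorem 2.

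## 4. Particular examples

### 4.1 The Lamé potential

Let $K$ and $K'$ be the quarter periods, and place the origin at a maximum:

$$
V(x)=J(J+1)\left[\nu\,\mathrm{sn}^2(x+K|\nu)-\tfrac12\right].
$$

This potential is even. Its poles lie at $K+iK'$ modulo $2K$ and $2iK'$, so none is on the imaginary axis. For integer $J$ it has finitely many gaps [16], and Theorem 2 applies. Jacobi's imaginary transformation gives

$$
-V(iy)=J(J+1)\left[(1-\nu)\,\mathrm{sn}^2(y+K'|1-\nu)-\tfrac12\right].
$$

We recover the duality of [2], without using the Lamé eigenfunctions.

For non-integer $J>0$ infinitely many gaps are open [16], and (3) fails in the high ones. So the hypothesis on $T_V$ in Theorem 2 cannot be dropped.

### 4.2 An arbitrary finite-gap spectrum

Choose any $E_1<\dots<E_{2g+1}$, and let $t$ be the indicator function of $[E_1,E_2]\cup\dots\cup[E_{2g+1},\infty)$. Then

$$
G_t(z)^2=\frac{\prod_{j=1}^g(E_{2j}-z)}{\prod_{j=0}^g(E_{2j+1}-z)},\qquad V_t(0)=\sum_{l=1}^{2g+1}(-1)^{l+1}E_l .
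$$

Thus $V_t$ is the finite-gap potential whose Dirichlet eigenvalues lie at the lower edges of the gaps. Its rotation is again a finite-gap potential, with band edges $-E_{2g+2-l}$. Each finite band of one is a gap of the other, of exactly the same width.

By Theorem 2, no other even finite-gap potential with this spectrum is regular on the imaginary axis. This settles the extension to finite-gap potentials raised in [2]. As a check, the alternating sums of the $J=1$ and $J=2$ band edges listed there are $2\nu-1$ and $6\nu-3$, in agreement with $V(0)=J(J+1)(\nu-\frac12)$.

### 4.3 Infinitely many gaps

More generally, $t$ may be the indicator function of any measurable set $S$ with $[b,\infty)\subset S\subset[a,\infty)$. For example, $S$ may be a half-line together with a Cantor set of positive measure.

Suppose that $S$ is closed and homogeneous, meaning that $|S\cap(E-\delta,E+\delta)|\ge c\delta$ for some $c>0$, all $E\in S$ and all $\delta>0$. Sodin and Yuditskii [17] proved that a potential with such a spectrum is uniformly almost periodic if it is reflectionless on $S$. This applies to $V_t$.

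### 4.4 A rotation that is not admissible

For the Mathieu potential $V=2q\cos2x$ with $q>0$, the odd eigenfunctions lie at the lower gap edges [16]. Hence $\xi(0,E)=0$ in all gaps. The $n$-th gap lies near $n^2$ and has width $O(C^n/n!^2)$ [18], so the indicator function $t$ of the spectrum is a profile. The Lemma gives $V=V_t$.

Its rotation $-2q\cosh2y$ is in the limit circle case. The admissibility proviso in Theorem 1(a) is therefore needed.

## 5. Energy reflection symmetry of the self-dual potentials

The self-dual profiles are those with $t(E)+t(-E)=1$. By (5) their potentials obey $V_t(iw)=-V_t(w)$, so that the Taylor series contains only the powers $w^{4n+2}$. The values of $t$ for $E>0$ may be chosen freely, subject to (4). The Lamé potentials at $\nu=\frac12$ thus belong to an infinite-dimensional family, of which we describe three more members.

### 5.1 The inverted oscillator

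For $V=-x^2$, the solution $\psi_+$ is the parabolic cylinder function of order $(iz-1)/2$ and argument $\sqrt2\,e^{-i\pi/4}x$. This gives

$$
G(0,z)=\frac{e^{i\pi/4}}2\,\frac{\Gamma\big(\frac{1-iz}4\big)}{\Gamma\big(\frac{3-iz}4\big)} .
$$

By the reflection formula for $\Gamma$, the boundary phase is $\pi\xi=\arctan e^{\pi E/2}$, which is less than $\pi/2$. Hence $-x^2=V_t$ with

$$
t(E)=\frac1{1+e^{-\pi E}} . \tag{23}
$$

This is Kemble's formula [5]. Its familiar property $t(E)+t(-E)=1$ and the energy reflection symmetry of the Lamé spectrum are two cases of (3).

### 5.2 A half-transparent barrier

Take $t=\frac12$ for $|E|<1$ and $t=\chi$ elsewhere. Then $G_t=(z^2-1)^{-1/4}$, and (17) gives

$$
f(w)=\sum_{n\ge1}\frac{\Gamma(n+\frac14)}{\Gamma(\frac14)\,n!}\,\frac{w^{4n-1}}{(4n-1)!},\qquad V_t(x)=-x^2+O(x^6).
$$

This bounded analytic potential transmits exactly one half of the flux at every energy in the window, nothing below it, and everything above it.

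### 5.3 A self-dual almost periodic potential

Let

$$
S=\{0\}\cup[1,\infty)\cup\bigcup_{n\ge1}[4^{-n},\,2\cdot4^{-n}]\cup\bigcup_{n\ge1}[-4^{1-n},\,-2\cdot4^{-n}] .
$$

Up to a countable set, $-S$ is the complement of $S$. Each finite band has length comparable to its distance from 0 and to the adjacent finite gaps, so $S$ is homogeneous. By Sect. 4.3 the corresponding potential is almost periodic. It has infinitely many bands and gaps, and $E\to-E$ interchanges them.

## 6. Tunneling versus over-barrier reflection

### 6.1 The inequality for barrier heights

We now prove Theorem 3. Put $\theta_V=\pi^{-1}\arcsin\sqrt{T_V}$, and define $\theta_W$ likewise. The hypothesis reads $\theta_V(E)+\theta_W(-E)\ge\frac12$. By (7), $\xi_V\ge\theta_V$ and $\xi_W\ge\theta_W$. Therefore

$$
\Delta(E)\equiv\xi_V(x,E)+\xi_W(y,-E)-\tfrac12\ge0 .
$$

Adding the relations (9) for $V$ and $W$, we find

$$
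\int\frac{s^2\Delta(E)}{E^2+s^2}\,dE=-\frac{V(x)+W(y)}2+o(1).
$$

Monotone convergence as $s\to\infty$ gives

$$
V(x)+W(y)=-2\int\Delta(E)\,dE\le0. \tag{24}
$$

### 6.2 The case of equality

Translate the potentials so that equality holds at $x=y=0$. Then $\Delta=0$, which forces

$$
\xi_V=\theta_V,\qquad \xi_W=\theta_W,\qquad \theta_V(E)+\theta_W(-E)=\tfrac12 .
$$

With $t=T_V$, the last equation says that $T_W(E)=1-t(-E)$.

We first show that $m_+=m_-$ for $V$ at the origin. Since $\xi_V\le\frac12$, the function $m_++m_-=-2/G$ takes values in a quadrant. Its measure is absolutely continuous, and hence so are the measures of $m_+$ and $m_-$. Their densities agree, because (7) is now an equality. By (8), $m_+-m_-\to0$ at $i\infty$, so $m_+=m_-$.

Consequently $G=-1/m_+$, and its measure $\rho$ is the spectral measure of $V$ on the half-line. Since $\Phi(x)$ is finite for every $x$, we have $\int_{E<0}e^{c\sqrt{|E|}}\,d\rho<\infty$ for every $c$. On the real axis,

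$$
t=\sin^2\pi\xi_V=\operatorname{Im}G\cdot\operatorname{Im}(-1/G).
$$

Using $t\le\sqrt t$ and the inequality of the means, we get

$$
t\,e^{c\sqrt{|E|}}\le\frac12(1+E^2)\,e^{2c\sqrt{|E|}}\operatorname{Im}G+\frac{\operatorname{Im}(-1/G)}{2(1+E^2)} .
$$

The first term is integrable over $E<0$ by the bound on $\rho$. The second is integrable because $-1/G$ is a Herglotz function. This proves the part of (4) with $E<0$. The same argument for $W$ proves the part with $E>0$, so $t$ is a profile.

Now (10) gives $m_\pm(0,z)=-1/G_t(z)$, and the Lemma gives $V=V_t$. In the same way $W=V_{\tilde t}$. This completes the proof of Theorem 3.

### 6.3 The highest barrier with a given transmission

Let $t$ satisfy the condition of Theorem 1(b), and let $U$ be any admissible potential with $T_U\ge t$. Theorem 3, applied to $U$ and $V_{\tilde t}$ at $y=0$, gives

$$
U(x)\le V_t(0)=\int\left[\chi(E)-\frac2\pi\arcsin\sqrt{t(E)}\right]dE. \tag{25}
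$$

Equality holds at some point if and only if $U$ is a translate of $V_t$. For example, a potential that transmits at least as well as (23) is nowhere positive, and it reaches zero only if it is $-(x-x_0)^2$.

Theorem 3 also shows that both members of any dual pair attain their maxima at the origin, where their heights are opposite. An energy $E$ lies below the top of $V$ exactly when $-E$ lies above the top of $W$. Equation (3) then says that the probability of tunneling through $V$ equals the probability of reflection above $W$. In [2] the corresponding WKB integrals were matched for the Lamé potential. Here the relation is exact, at all energies and for the whole class.

## 7. Conclusions

The Lamé duality is one case of an exact exchange of transmission and reflection under $V(x)\to-V(iy)$. Every dual pair is given by the determinant (15), which depends on one arbitrary function, the transmission probability. Bounded dual pairs are classified completely. A bounded even potential that is transparent at high energy has a dual precisely when it has no pole on the imaginary axis. The dual pairs also saturate the inequality (24).

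Two questions remain. Among unbounded potentials we have a necessary condition on the profile, (4), and a sufficient one, exponential decay. We have not characterized the profiles in between for which both potentials are admissible. Our method is also one-dimensional, and it leaves open the question, raised in [2], of a duality in higher dimensions.
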